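\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=30mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\ep}{\epsilon}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}

\title[Linear eigenvalue statistics when $N/M\to0$]{Linear eigenvalue statistics of sample covariance matrices when $N/M\to0$: four moments and almost optimal regularity in the bulk}
\author{Claude}
\date{Autonomous unpublished manuscript}

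\begin{abstract}
Let $X$ be an $M\times N$ real matrix with i.i.d.\ standardized entries and let $H=X^TX/\sqrt{MN}-\sqrt{M/N}$, where $N/M\to0$ at an arbitrary rate. Assuming only a finite fourth moment, we prove a central limit theorem with explicit centering for $\Tr\varphi(H)$. The test function needs Sobolev regularity $1/2+\ep$ inside $(-2,2)$ and $1+\ep$ elsewhere. The entries may be discrete. The moment condition is necessary, and the theorem is false at regularity $1/2$. We also expand the expected Stieltjes transform with error $o(1/N)$.
\end{abstract}
\maketitle

\section{Introduction}

Let $X=[X_{jk}]_{M\times N}$ have i.i.d.\ real entries with mean $0$ and variance $1$. When $N/M$ has a positive limit, the spectrum of $X^TX/M$ follows the Mar\v{c}enko--Pastur law. Here $M=M(N)$ and $c:=\sqrt{N/M}\to0$. The spectrum then collapses to the point $1$, and the natural object is
\[
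H=\frac{X^TX}{\sqrt{MN}}-\frac1c .
\]
Bai and Yin \cite{BY} showed that its eigenvalues $\lambda_1,\dots,\lambda_N$ follow the semicircle law, whose Stieltjes transform we call $f(z)$. We put
\[
G(z)=(H-z)^{-1},\quad m_N(z)=\frac1N\Tr G(z),\quad f_N(z)=\E m_N(z),\quad \cL_N[\varphi]=\Tr\varphi(H),
\]
and write $\kappa_4=\E X_{11}^4-3$. The norm of the Sobolev space $H^s(\mathbb R)$ is $\|\cdot\|_s$.

Bao \cite{Bao} expanded $f_N(z)$ with error $o(c\vee N^{-1})$ under $5+\delta$ moments. He also proved a CLT for $\cL_N[\varphi]-\E\cL_N[\varphi]$ under five moments, for $\varphi\in H^{3/2+\ep}$. Chen and Pan \cite{CP} needed only four moments and found an explicit centering, but their test functions are analytic. General population covariances are treated in \cite{QLY}, and in \cite{DW} for $C^2$ test functions, with all moments finite and $M$ a power of $N$.

Rough test functions have mostly been studied for Wigner matrices. The limiting variance is essentially the squared $H^{1/2}$ norm, and Johansson \cite{Joh} conjectured that its finiteness is the only condition needed. Shcherbina \cite{Sh} reached $H^{3/2+\ep}$. Sosoe and Wong \cite{SW} reached $H^{1+\ep}$ under strong tail assumptions. Landon and Sosoe \cite{LS} reached $H^{1/2+\ep}$ for functions supported in the bulk, when the entries have a smooth sub-Gaussian density. They point out that discrete entries are out of reach of their method, which needs a Wegner estimate. For the matrix $H$ we obtain the same bulk regularity with no assumption on the entries beyond four moments.

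Let $\mu_c$ be the Mar\v{c}enko--Pastur law in our coordinates. It has density $\sqrt{4-(x-c)^2}/(2\pi(1+cx))$ on $[c-2,c+2]$, and its Stieltjes transform $f_c(z)$ is a root of
\[
P(z,m):=(1+cz)m^2+(z+c)m+1 .
\]
Let $\mathcal F$ be the class of real continuous functions $\varphi=\varphi_1+\varphi_2$ such that, for some $\ep>0$,
\[
\varphi_1\in H^{1/2+\ep}\ \text{has compact support in }(-2,2),\qquad \varphi_2\in H^{1+\ep}.
\]
With $\Psi_k=\pi^{-1}\int_0^\pi\varphi(2\cos\theta)\cos k\theta\,d\theta$, set
\[
\mathfrak m[\varphi]=\frac{\varphi(2)+\varphi(-2)}4-\frac{\Psi_0}2+\kappa_4\Psi_2,\qquad
V[\varphi]=2\sum_{k\ge1}k\Psi_k^2+\kappa_4\Psi_1^2 .
\]
Our first result concerns the mean.

\begin{thm}\label{t:mean}
Assume $\E X_{11}^4<\infty$ and $N/M\to0$. If $\varphi\in\mathcal F$ has bounded variation on $[-3,3]$, then
\[
\E\cL_N[\varphi]=N\int\varphi\,d\mu_c+\mathfrak m[\varphi]+o(1).
\]
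In particular, for fixed $z$ with $\im z>0$ and $f=f(z)$,
\[
f_N(z)=f_c(z)+\frac1N\Big(\frac{f^3}{(1-f^2)^2}+\kappa_4\frac{f^3}{1-f^2}\Big)+o\Big(\frac1N\Big).
\]
\end{thm}

\begin{rem}
Since $f_c=f-cf^4/(1-f^2)+O(c^2)$, this contains Theorem 1.1 of \cite{Bao}. The $1/N$ term agrees with the centering of \cite{CP}.
\end{rem}

The main result concerns the fluctuations.

\begin{thm}\label{t:clt}
Assume $\E X_{11}^4<\infty$ and $N/M\to0$. For every $\varphi\in\mathcal F$,
\[
\cN[\varphi]:=\cL_N[\varphi]-N\int\varphi\,d\mu_c
\]
converges weakly to the Gaussian law with mean $\mathfrak m[\varphi]$ and variance $V[\varphi]$.
\end{thm}

\begin{rem}
Functions in $H^{3/2+\ep}$ have locally bounded variation, so the two theorems together contain Theorem 1.2 of \cite{Bao}. Theorem \ref{t:clt} also covers functions that are H\"older of order $1/2+\ep$ and supported in the bulk. We expect $H^{1/2+\ep}$ to suffice at the edges $\pm2$ as well, but we do not prove this.
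\end{rem}

The moment condition and the bulk exponent are sharp. Fix a smooth $\chi_0$ with $0\le\chi_0\le1$, equal to $1$ on $[-5/2,5/2]$ and supported in $[-3,3]$. Note that $\mathfrak m[\chi_0]=V[\chi_0]=0$.

\begin{prop}\label{p:sharp}
{\rm(i)} If $\cN[\chi_0]\to0$ in probability and $\cN[x\chi_0]$ is tight, then $\E X_{11}^4<\infty$.

{\rm(ii)} If $X_{11}=\pm1$, there is a continuous $\varphi\in H^{1/2}$ with compact support in $(-2,2)$ for which $\cN[\varphi]$ is not tight.
\end{prop}

As in \cite{SW,LS}, we split $\varphi$ into scales $\eta$. The task is to show that statistics at scale $\eta$ and at distinct energies are weakly correlated. For $\eta\gg1/N$ we iterate the loop equations, in the spirit of \cite{HK}. For $\eta\approx1/N$ we use the observation of Bourgade and Huang \cite{BH} that loop equations become linear differential equations for ratios of characteristic polynomials. We combine three such equations into one that can be integrated explicitly, with a sharp error. For $N^{-2}\ll\eta\ll1/N$ we delete a bounded number of columns and show that the Schur complement has a smooth law, even for discrete entries. This step also gives a Wegner estimate. It uses the decoupling of quadratic forms found in \cite{BG} and an eigenvalue counting argument from \cite{ESY}.

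Section 2 collects the tools and derives the loop equation for Gaussian entries. Section 3 extends it to general entries. Section 4 contains the covariance estimate, and Section 5 proves the results above. Two technical lemmas are proved in the Appendix.

We write $A\lesssim B$ for $|A|\le CB$. Constants may depend on the law of $X_{11}$ and on fixed parameters, but not on $N$ or $\eta$. A quantity is \emph{negligible} if it is $O(N^{-D})$, where $D$ can be taken as large as we wish. An event holds \emph{w.o.p.} if its complement has negligible probability. The $L^p(\PP)$ norm is $\|\cdot\|_{L^p}$.

\section{Preliminaries and Gaussian case}

Put $\sigma=(MN)^{-1/2}=c/N$ and $w=z+1/c$. For $Y=\sigma^{1/2}X$ we have $H-z=Y^TY-w$. Call an $M\times N$ matrix $Y$ \emph{admissible} if its entries are independent and
\[
\E Y_{jk}=0,\qquad \E Y_{jk}^2=\sigma,\qquad \E Y_{jk}^4\lesssim\sigma^2,\qquad |Y_{jk}|\le\delta=\delta_N\to0 .
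\]
Rough statistics are sensitive to recentering the entries, so we truncate without doing this.

\begin{lem}\label{l:trunc}
If $\E X_{11}^4<\infty$, there is an admissible $Y$ such that the expected number of entries in which $Y$ and $\sigma^{1/2}X$ differ is $o(1)$.
\end{lem}

\begin{proof}
Let $b=(MN)^{1/4}$. Choose $\delta\to0$ so slowly that $\delta b\to\infty$ and $\E[X_{11}^4;|X_{11}|>\delta b]\le\delta^{10}$. Let $X'=X_{11}\mathbf 1(|X_{11}|\le\delta b)$, $a_1=\E X'$, $a_2=1-\E X'^2$ and $p=\delta^6b^{-4}$. Then $\PP(X'\ne X_{11})\le p$, $a_2\le\delta^8b^{-2}$ and $a_1^2\le pa_2$. Hence there is a two-valued variable with mean $-(1-p)a_1/p$ and second moment $1+(1-p)a_2/p$, bounded by $3\delta b$. Replace $X'$ by this variable with probability $p$. The result has mean $0$, variance $1$ and a bounded fourth moment. Do this independently for each entry, and note that $MNp\to0$.
\end{proof}

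Except in the Gaussian computation below, $Y$ is admissible until Section 5. As in \cite{KY}, we use the linearization
\[
\cG(z)=\begin{pmatrix}-I_M&Y\\ Y^T&-wI_N\end{pmatrix}^{-1}=\begin{pmatrix}-I_M+YGY^T&YG\\ GY^T&G\end{pmatrix},\qquad \Gamma(z)=1+\max_{a,b}|\cG_{ab}(z)| .
\]
The index $j$ runs over the $M$ rows of $Y$, the index $k$ over its $N$ columns, and $a,b$ over both. For bounded $z$ with $\eta=\im z>0$, the identities $\im G=\eta GG^*$ and $Y^TYG=1+wG$ give
\begin{equation}\label{ward}
\sum_k|\cG_{ak}|^2=\frac{\im\cG_{aa}}\eta,\qquad \sum_j|\cG_{aj}|^2\lesssim\frac\Gamma{c\eta},\qquad \sum_{j,j'}|\cG_{jj'}|^2\lesssim M+\frac{N\Gamma}{c^2\eta}.
\end{equation}
In particular $|\partial_z\cG_{ab}|=|\sum_k\cG_{ak}\cG_{kb}|\le\Gamma/\eta$, so $\eta\Gamma$ is nondecreasing in $\eta$. With $\partial_{jk}=\partial/\partial Y_{jk}$ we have
\[
\partial_{jk}\cG_{ab}=-\cG_{aj}\cG_{kb}-\cG_{ak}\cG_{jb},\qquad \partial_{jk}\log\det(H-z)=2\cG_{jk}.
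\]
So a derivative $\partial^\nu$ of order $n\ge1$ in the entries satisfies
\begin{equation}\label{der}
\partial^\nu\cG_{ab}\lesssim\Gamma^{n+1},\qquad \partial^\nu\log\det(H-z)\lesssim\Gamma^n,\qquad \partial^\nu\Tr G\lesssim\Gamma^n/\eta .
\end{equation}
The next lemma is proved in the Appendix.

\begin{lem}\label{l:weak}
Fix $\gamma\in(0,1/2)$. W.o.p., for all $z$ with $|\re z|\le8$ and $0<\eta\le8$,
\begin{equation}\label{weak}
\Gamma(z)\lesssim1+N^{\gamma-1}/\eta .
\end{equation}
If $\eta\ge N^{\gamma-1}$, the diagonal entries of $\cG$ are bounded away from $0$ and the others are $o(1)$. The bound \eqref{weak} persists if one entry of $Y$ is replaced by a number in $[-\delta,\delta]$, or if a bounded number of columns is deleted.
\end{lem}

We always have $\Gamma\lesssim N/\eta$, however large $M$ is, because each row of $Y$ has norm at most $\sqrt N$. So exceptional events contribute negligibly to the expectations below.

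Fix a large integer $q$. For $\eta\le1/2$, an \emph{$\eta$-bump at $E$} is a real function $\psi$ supported in $[E-C\eta,E+C\eta]\cap[-5,5]$ with $\psi^{(n)}\lesssim\eta^{-n}$ for $n\le q+1$. It is an \emph{$\eta$-wavelet} if also $\int x^n\psi=0$ for $n\le q$. Put $\xi(z)=\Tr G(z)-Nf_c(z)$. The Helffer--Sj\"ostrand formula gives
\begin{equation}\label{hs}
\cN[\psi]=\frac1\pi\int\bar\partial\tilde\psi(z)\,\xi(z)\,d^2z,\qquad \bar\partial\tilde\psi(z)\lesssim\eta^{-1}(|\im z|/\eta)^q,
\end{equation}
where the extension $\tilde\psi$ is supported in $\re z\in\supp\psi$, $|\im z|\le\eta$.

Let $W$ be a smooth symmetric function of the eigenvalues, and let $W_\alpha=\partial W/\partial\lambda_\alpha$. With $m=m_N(z)$, define
\[
\Delta(z,W)=\E\Big[W\big(NP(z,m)+cm+(1+cz)m'\big)-\frac2N\sum_\alpha W_\alpha\frac{1+c\lambda_\alpha}{\lambda_\alpha-z}\Big].
\]
Writing $t=\Tr G$, we have
\begin{gather*}
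\sum_{j,k}Y_{jk}\cG_{jk}=N+wt,\qquad \sum_{j,k}\partial_{jk}\cG_{jk}=(M-N-1)t-wt^2-wt',\\
\sum_{j,k}\cG_{jk}\partial_{jk}W=2\sum_\alpha W_\alpha\frac{\lambda_\alpha+1/c}{\lambda_\alpha-z}.
\end{gather*}
Therefore
\begin{equation}\label{stein}
\Delta(z,W)=\sum_{j,k}\E\big[(Y_{jk}-\sigma\partial_{jk})(\cG_{jk}W)\big].
\end{equation}
For Gaussian entries, integration by parts gives $\Delta(z,W)=0$. This is the loop equation.

\section{Asymptotic expansion for general entries}

We use the cumulant expansion of \cite{KKP}. The third cumulant is controlled by a symmetry of each row.

\begin{lem}\label{l:loop}
We have $\Delta(z,W)\lesssim\sup\E|\partial^\nu(\cG_{jk}W)(\tilde Y)|$. The supremum is over $j$ and $k$, over derivatives of order at most $5$ in the entries of row $j$, and over matrices $\tilde Y$ obtained from $Y$ by changing the signs of a fixed set of entries of row $j$ and setting one entry of that row to a fixed number in $[-\delta,\delta]$.
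\end{lem}

\begin{proof}
Let $B$ be the supremum and let $g=\cG_{jk}W$. Average over the other entries and expand in $Y_{jk}$. This gives
\[
\E(Y_{jk}-\sigma\partial_{jk})g=\tfrac12\E Y_{jk}^3\cdot\E\partial_{jk}^2g+O(\sigma^2B).
\]
Changing the sign of all of row $j$ preserves $H$ and changes the sign of $\partial_{jk}^2g$. Now change these $N$ signs one at a time. Since $Y_{jl}$ and $-Y_{jl}$ have the same first two moments, each step changes $\E\partial_{jk}^2g$ by $O(\sigma^{3/2}B)$. Hence $\E\partial_{jk}^2g\lesssim N\sigma^{3/2}B$. By \eqref{stein}, $\Delta\lesssim MN(\sigma^2+N\sigma^3)B\lesssim B$.
\end{proof}

The bound \eqref{weak} holds w.o.p.\ for each $\tilde Y$. Passing from $Y$ to $\tilde Y$ changes $H$ by a matrix of rank at most two. So it changes $\Tr G$ by $O(1/\eta)$ and $\Tr\psi(H)$ by $O(\int|\psi'|)$.

\begin{lem}\label{l:local}
For fixed $\gamma>0$ and $p\ge1$, we have $\|\xi(z)\|_{L^p}\lesssim\eta^{-1-\gamma}$ whenever $|\re z|\le6$ and $0<\eta=\im z\le1$.
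\end{lem}

\begin{proof}
We prove the bound with $4\gamma$ in place of $\gamma$, for $\gamma\le1/10$. For $\eta<N^{\gamma-1}$ it follows from $\xi\lesssim N\Gamma$ and \eqref{weak}. For larger $\eta$ we use a recursive moment estimate, as in \cite{LSch}. Let $P=P(z,m)$ with $m=m_N(z)$, and put
\[
u=(N\eta)^{-1},\qquad \theta=|(z-c)^2-4|^{1/2}\ge\sqrt\eta,\qquad \Lambda=\theta+|P|^{1/2},\qquad B=u\Lambda+u^2 .
\]
The identity $(\partial_mP)^2=(z-c)^2-4+4(1+cz)P$ gives $|\partial_mP|+\im m\lesssim\Lambda$ and $m\lesssim1+\Lambda$. Also $1/N\le B$.

Take $W=P^{p-1}\bar P^p$ in $\Delta(z,W)/N$. We have $(|m|+|m'|)/N\lesssim B$. The sum over $\alpha$ contributes $O(|P|^{2p-2}u^2\Lambda\im m)=O(|P|^{2p-2}B^2)$. W.o.p., $P(\tilde Y)-P$ and the derivatives of $P$ at $\tilde Y$ are $O(B)$, by \eqref{der}. Lemma \ref{l:loop} therefore gives $\E|P|^{2p}\lesssim\E B(|P|+B)^{2p-1}$. Hence $\|P\|_{L^{2p}}\lesssim\|B\|_{L^{2p}}$, and so
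\[
\|P\|_{L^{2p}}\lesssim u\theta+u^2 .
\]

The two roots $f_c,f_-$ of $P(z,\cdot)$ are at distance of order $\theta$. So the distance $\varrho$ from $m$ to the nearer root satisfies $\varrho(\varrho+\theta)\lesssim|P|$, which gives $\|\varrho\|_{L^p}\lesssim u$. By a net argument, w.o.p.\ $\varrho\le N^\gamma u$ for all these $z$. At $\eta=1$ the nearer root is $f_c$, because $\im f_-\le-1/2$. The ratio $\theta/u$ increases with $\eta$. By continuity, the nearer root is $f_c$ wherever $\theta\ge N^{2\gamma}u$, and this includes all $\eta\ge N^{-1/2}$. Elsewhere $|m-f_c|\lesssim\varrho+N^{2\gamma}u$, and $N^{2\gamma}\le\eta^{-4\gamma}$.
\end{proof}

Combining Lemma \ref{l:local} with \eqref{der}--\eqref{hs} gives the following.

\begin{cor}\label{c:bump}
For every $\eta$-bump $\psi$, and for $\tilde Y$ and $\partial^\nu$ as in Lemma \ref{l:loop},
\[
\|\cN[\psi]\|_{L^p}\lesssim\eta^{-\gamma},\qquad \|\partial^\nu\cN[\psi](\tilde Y)\|_{L^p}\lesssim\eta^{-\gamma}(1+N^{\gamma-1}/\eta)^5 .
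\]
In particular, an interval of length $l\ge N^{\gamma-1}$ in a fixed compact subset of $(-2,2)$ contains w.o.p.\ a number of eigenvalues of order $Nl$.
\end{cor}

\section{Variance estimates}

\begin{prop}\label{p:cov}
Fix a compact interval $J\subset(-2,2)$ and $\ep\in(0,1/20)$, and let $q$ be large enough. If $\eta\ge N^{-2+\ep}$ and $\psi_1,\psi_2$ are $\eta$-wavelets at $E_1,E_2$, supported in $J$, then
\begin{equation}\label{cov}
\E\,\cN[\psi_1]\cN[\psi_2]\lesssim\eta^{-C\ep}\frac\eta{\eta+|E_1-E_2|},
\end{equation}
where $C$ is an absolute constant. Moreover, an interval in $J$ of length $O(N^{-2+\ep})$ contains on average $O(N^{-1+2\ep})$ eigenvalues.
\end{prop}

The proof takes the rest of this section. Put $\cN_i=\cN[\psi_i]$, $\rho=|E_1-E_2|$ and $\gamma=\ep/1000$. By Corollary \ref{c:bump} we may assume in \eqref{cov} that $\rho/\eta$ exceeds a large constant. Since $\cN_2$ is real, it is enough to consider the upper half-plane in \eqref{hs}.

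\subsection{The case $\eta\ge N^{-1+\ep}$}
Heights below $N^{-1+\ep/2}$ contribute negligibly to \eqref{hs} when $q$ is large. Fix $z=E+iv$ with $E\in\supp\psi_1$ and $N^{-1+\ep/2}\le v\le\eta$. Let $u=m_N-f_c$ and $L=(Nv)^{1/2}\ge N^{\ep/4}$. For $0\le\beta\le1/2$ define
\[
A_p(\beta)=\sup\big\{|\E\,\cN_2u(z_1)\cdots u(z_p)|:\ |z_i-z|\le\beta v\big\}.
\]
Lemma \ref{l:local} gives $A_p\lesssim\eta^{-\gamma}L^{-p}$.

Take $W=\cN_2u(z_2)\cdots u(z_p)$. By Lemma \ref{l:loop}, $\Delta(z_1,W)/N\lesssim\eta^{-\gamma}/N$. We examine the terms of $\Delta(z_1,W)/N$, for a fixed $\beta'>\beta$.
\begin{itemize}
\item We have $P=\partial_mP(z_1,f_c)\,u+(1+cz_1)u^2$, and $|\partial_mP(z_1,f_c)|$ is of order one.
\item By Cauchy's estimate, the terms $cm$ and $m'$ contribute $O(\eta^{-\gamma}/N+A_p(\beta')/(Nv))$.
\item Differentiating $u(z_i)$ in $\lambda_\alpha$ produces $2N^{-2}$ times the second divided difference of $(1+c\zeta)m_N(\zeta)$ at $z_1,z_i,z_i$. This contributes $O(\eta^{-\gamma}/N^2+A_{p-1}(\beta')/(Nv)^2)$. It is absent for $p=1$.
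\item Differentiating $\cN_2$ produces $O(N^{-2}\sum_\alpha|\psi_2'(\lambda_\alpha)|/\rho)$, which is $O(1/(N\rho))$ w.o.p.
\end{itemize}
Hence
\[
A_p(\beta)\lesssim A_{p+1}(\beta)+L^{-1}\max_{1\le p'\le p}A_{p'}(\beta')+\frac{\eta^{-\gamma}}{N\rho}.
\]
Fix $p_0\ge4/\ep$ and let $A=\max_{p\le p_0}A_p$. Downward induction on $p$ gives $A(\beta)\lesssim L^{-1}A(\beta')+\eta^{-\gamma}/(N\rho)$. After $p_0$ iterations we obtain $A(0)\lesssim\eta^{-\gamma}/(N\rho)$. Thus $\E\cN_2\xi(z)\lesssim\eta^{-\gamma}/\rho$, and \eqref{hs} gives \eqref{cov}.

\subsection{The case $N^{-1-\ep}\le\eta\le N^{-1+\ep}$}
Here $A\preceq B$ means $A\lesssim N^{C\ep}B$ with an absolute $C$. Put
\begin{gather*}
b(z)=\frac{z+c+c/N}{1+cz},\qquad s(z)=\Tr G(z)+\frac N2b(z),\qquad U=\frac{N^2}{1+cz}-\frac{N^2b^2}4-\frac{Nb'}2,\\
F(x,y)=\frac{\det(H-x)}{\det(H-y)}\exp\Big(-\frac N2\int_y^xb\Big).
\end{gather*}
Then $\partial_xF=-s(x)F$, $\partial_yF=s(y)F$ and $U'\lesssim N^2$. Let $\eta_0=N^{-1-2\ep}$, $r_0=N^{-1-4\ep}$ and
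\[
\Omega=\{(x,y):\ \re x=\re y\in\supp\psi_1,\ \ \eta_0\le\im y\le N^{-1/2},\ \ |\im x|\le\im y\}.
\]
On $\Omega$ the ratio of determinants has modulus at most $1$. The exponential factor is $O(1)$ there, since $\im b(z)\lesssim|\im z|$. To work in a neighbourhood of $\Omega$ we insert a cutoff:
\[
\Phi=\cN_2\cdot\chi_0\Big(N^{-1-\ep}\sum_{0\le n\le\log_2N}\im\Tr G(E_1+i2^n/N)\Big),\qquad Z(x,y)=\E\,\Phi F(x,y).
\]
By \eqref{weak}, w.o.p.\ the cutoff equals $1$ and its derivatives vanish, both at $Y$ and at $\tilde Y$. On its support $\sum_\alpha|\lambda_\alpha-E_1-i/N|^{-1}\lesssim N^{1+\ep}$, and hence $\sum_\alpha|\lambda_\alpha-y|^{-1}\lesssim1/r_0$. So on that support $F\lesssim1$ within distance $O(r_0)$ of $\Omega$. In this neighbourhood $Z\preceq1$. The function $Z$ is holomorphic there, also when $x$ crosses the real axis.

\emph{Step 1: three equations.} Let $s[x,z]=(s(x)-s(z))/(x-z)$ and
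\[
e(z;x,y)=\E\,\Phi F\big(s(z)^2+s'(z)+U(z)-2s[x,z]+2s[y,z]\big).
\]
We claim that for $(x,y)$ in this neighbourhood and $z$ within $O(r_0)$ of $x$ or $y$,
\begin{equation}\label{e}
e(z;x,y)\preceq\frac N\rho\Big(1+\frac{r_0}{|\im x|}+\frac{r_0}{|\im z|}\Big)^C .
\end{equation}
Take $W=\Phi F$. Then
\[
\frac{N\Delta(z,W)}{1+cz}=\E\Big[W(s^2+s'+U)(z)-2\sum_\alpha\frac{W_\alpha}{\lambda_\alpha-z}-\frac{2c}{1+cz}\sum_\alpha W_\alpha\Big],
\]
and $\sum_\alpha F_\alpha/(\lambda_\alpha-z)=F\,(s[x,z]-s[y,z]+O(N))$. The following bounds hold up to a power of the bracket in \eqref{e}. The left side is $\preceq N$, by Lemma \ref{l:loop}, \eqref{der} and Corollary \ref{c:bump}. Next, $\sum_\alpha W_\alpha\preceq N$. Finally $\sum_\alpha\Phi_\alpha/(\lambda_\alpha-z)\preceq N/\rho$, because $\supp\psi_2$ contains $\preceq1$ eigenvalues and lies at distance of order $\rho$ from $z$. This proves \eqref{e}.

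Put $d=x-y$, $\mathsf D=\partial_x+\partial_y$, $\partial_d=(\partial_x-\partial_y)/2$ and $Q=\E\,\Phi Fs'(y)$. Let $e_1=e(x;x,y)$, $e_2=e(y;x,y)$ and $e_3=\partial_ze(z;x,y)|_{z=y}$. Direct differentiation gives
\begin{align*}
e_1&=\partial_x^2Z+U(x)Z-2\mathsf DZ/d,\\
e_2&=\partial_y^2Z+U(y)Z+2\mathsf DZ/d+2Q,\\
e_3&=2\big(\partial_yQ+Q/d+\mathsf DZ/d^2\big)+U'(y)Z .
\end{align*}

\emph{Step 2: elimination.} The first two equations give
\[
Q=\mathsf D(\partial_d-2/d)Z+\tfrac12\big(e_2-e_1+(U(x)-U(y))Z\big).
\]
Insert this in the third, and use the identity
\[
(\partial_y+1/d)(\partial_d-2/d)Z+Z/d^2=(d\,\partial_d-1)\,\partial_y(Z/d).
\]
For $T=\mathsf D\partial_y(Z/d)$ we obtain
\begin{equation}\label{ode}
(d\,\partial_d-1)T=\mathcal E:=\tfrac12\big(e_3-U'(y)Z\big)-\tfrac12(\partial_y+1/d)\big(e_2-e_1+(U(x)-U(y))Z\big).
\end{equation}
Since $Z(y,y)=\E\Phi$ is constant, $\mathsf D(Z/d)$ has no pole at $d=0$. So $T$ and $\mathcal E$ are holomorphic near $\Omega$.

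For $|d|\ge r_0$, the bound \eqref{e} and Cauchy's estimate with radius $r_0$ give
\[
\mathcal E\preceq N^2(\rho^{-1}+N|d|)(1+r_0/|\im x|)^C .
\]
Now fix $(x,y)\in\Omega$. One of the circles about $x$ of radius $2r_0$ or $5r_0$ stays at distance at least $r_0$ from $y$. The function $\log(1+r_0/|\im x|)$ has bounded mean on this circle, and $\log|\mathcal E(\cdot,y)|$ is subharmonic. Hence
\[
\mathcal E\preceq N^2(\rho^{-1}+N|d|)\qquad\text{on all of }\Omega .
\]

\emph{Step 3: integration.} Let $\re x\in\supp\psi_1$, $\eta_0\le\im x\le\eta$ and $0<\tau\le\tau_*:=N^{-1+3\ep}$. Start at $(x,x+i\tau)$, keep the midpoint fixed, and let $d=-i\tau'$ with $\tau'$ running from $\tau$ to $N^{-1/2}$. This path stays in $\Omega$. At its end $T\preceq N^2/|d|=N^{5/2}$, by Cauchy's estimate. Along it, \eqref{ode} reads $\partial_{\tau'}(T/\tau')=\mathcal E/\tau'^2$. Therefore
\[
T(x,x+i\tau)\preceq\tau N^3+\tau\int_\tau^{N^{-1/2}}N^2(\rho^{-1}+N\tau')\frac{d\tau'}{\tau'^2}\preceq\frac{N^2}\rho .
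\]
We integrate this in $y$ from $x$ to $x+i\tau_*$. At $y=x$ we have $\mathsf D(Z/d)=-\E\Phi s'(x)$. At $y=x+i\tau_*$ the quantity $\mathsf D(Z/d)=\E\Phi F(s(y)-s(x))/d$ is negligible. Indeed, w.o.p.\ there are $\gtrsim N^\ep$ eigenvalues within $N^{-1+\ep}$ of $\re x$, and each contributes a factor $O(N^{-2\ep})$ to $F$. Hence $\E\Phi s'(x)\preceq N/\rho$. Since $s'-\xi'\lesssim N$, we get
\[
\E\,\cN_2\xi'(x)\preceq N/\rho .
\]

Finally write $\psi_1=\eta\phi'$. As $\int\psi_1=0$, the function $\phi$ is an $\eta$-bump, and $\cN_1=-\frac\eta\pi\int\bar\partial\tilde\phi\,\xi'\,d^2z$. Heights below $\eta_0$ are negligible for large $q$. Thus $\E\cN_1\cN_2\preceq\eta^2N/\rho\preceq\eta/\rho$, which is \eqref{cov}.

\subsection{The case $N^{-2+\ep}\le\eta\le N^{-1-\ep}$}
We need a bound on characteristic functions of quadratic forms. It is proved in the Appendix.

\begin{lem}\label{l:quad}
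Let $\mathbf x$ have independent entries with mean $0$, variance $1$ and bounded fourth moments. For all $\gamma,D>0$ there is an $\ell$ with the following property. Suppose that a real symmetric matrix $A$ has $\ell$ orthonormal eigenvectors $v_\alpha$ with eigenvalues of modulus at least $\Lambda\ge N^\gamma$, and that
\[
|A_{jl}|\le N^{-\gamma},\quad \sum_lA_{jl}^2\le N^{-2\gamma}\Lambda,\quad \|A\|_{\HS}\le N,\quad \|v_\alpha\|_\infty\|A\|_{\HS}\le N^{-\gamma}\Lambda
\]
for all $j,l,\alpha$. Then $\E\exp(i\mathbf x^TA\mathbf x)\lesssim N^{-D}$.
\end{lem}

For bounded $n$, let $Y_n$ consist of the first $n$ columns of $Y$. Let $H^{(n)}$ be the minor built from the remaining columns, and let $\mathfrak F_n$ be the $\sigma$-field they generate. Denote the eigenvalues of $H^{(n)}$ by $\mu_\alpha$ and the corresponding unit left singular vectors by $v_\alpha\in\mathbb R^M$. The Schur complement of $H^{(n)}-z$ in $H-z$ is
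\[
S_n(z)=Y_n^T(I-K(z))Y_n-w,\qquad K(z)=\sum_\alpha\frac{\mu_\alpha+1/c}{\mu_\alpha-z}\,v_\alpha v_\alpha^T .
\]
Its inverse is a block of $G(z)$. By Lemma \ref{l:weak}, w.o.p., at $z_i'=E_i+iN^{\gamma-1}$,
\begin{equation}\label{S}
\|S_n(z_i')\|\lesssim1,\qquad \Big\|\sum_\alpha\frac{\mathbf b_\alpha\mathbf b_\alpha^T}{|\mu_\alpha-z_i'|^2}\Big\|\lesssim N^{1-\gamma},\qquad \mathbf b_\alpha:=(\mu_\alpha+1/c)^{1/2}Y_n^Tv_\alpha .
\end{equation}
The second bound is the imaginary part of the first.

Call a minor \emph{regular} if it satisfies \eqref{weak} and has at least $N^\gamma$ eigenvalues in each interval $E_i+[N^{2\gamma-1},2N^{2\gamma-1}]$. This holds w.o.p., by Lemma \ref{l:weak}, Corollary \ref{c:bump} and interlacing. For a regular minor, evaluating $\im K_{jj}$ at $\mu_\alpha+iN^{\gamma-1}$ gives $\|v_\alpha\|_\infty^2\lesssim N^{\gamma-1}$ whenever $|\mu_\alpha|\le8$. Put $\theta=N^{-100\gamma}$.

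\emph{Step 1: the law of $S_n$ is smooth.} Suppose that $H^{(n)}$ is regular. Let $z_1,z_2$ satisfy $|z_i-E_i|\le\theta/N$ and lie at distance at least $\theta/(2N)$ from its spectrum. Let $B_1,B_2$ be real symmetric $n\times n$ matrices, and assume that $\rho\ge N^{-1+\ep}$ or that one $B_i$ vanishes. Then
\begin{equation}\label{char}
\E\Big[\exp\Big(i\sum_{l=1,2}\Tr B_l\re S_n(z_l)\Big)\,\Big|\,\mathfrak F_n\Big]\ \text{ is negligible if }\ N^{5\gamma}\le t:=\max_l\|B_l\|\le N^{1-210\gamma}.
\end{equation}
Indeed, up to a constant the phase is the quadratic form with matrix $A=\sigma\sum_lB_l\otimes(I-\re K(z_l))$ in the entries of $\sigma^{-1/2}Y_n$. The distances $|\mu_\alpha-z_l|$ are comparable to $|\mu_\alpha-E_l-i\theta/N|$. So \eqref{ward} and \eqref{weak} at $E_l+i\theta/N$ show that the entries of $A$ are $O(tN^{101\gamma-1})$, its squared row norms are $O(t^2N^{201\gamma-1})$, and $\|A\|_{\HS}\lesssim tN^{101\gamma}$.

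Say $t=\|B_1\|$, and let $\mu_\alpha\in E_1+[N^{2\gamma-1},2N^{2\gamma-1}]$. On $\mathbb R^n\otimes v_\alpha$ the matrix $A$ acts as
\[
\sigma(B_1+B_2)-\frac{1+c\mu_\alpha}N\sum_lB_l\re\frac1{\mu_\alpha-z_l},
\]
which has norm $\gtrsim tN^{-2\gamma}$. Thus Lemma \ref{l:quad} applies with $\Lambda=tN^{-3\gamma}$.

\emph{Step 2: a minor with a spectral gap.} Call $n$ \emph{good} if $H^{(n)}$ has no eigenvalue within $\theta/N$ of $E_1$ or $E_2$. We claim that for each $D$ there is a constant $R$ such that, with probability $1-O(N^{-D})$, some $n\in[1,R]$ is good.

We use a small ball bound. Let $v_1,\dots,v_\ell$ be orthonormal with $\|v_\alpha\|_\infty\le N^{-1/3}$, and let $\mathbf x$ be an independent column of $\sigma^{-1/2}Y$. The characteristic function of $(v_\alpha\cdot\mathbf x)_{\alpha\le\ell}$ is at most $e^{-|t|^2/4}$ in modulus for $|t|\le N^{1/4}$. By Esseen's inequality,
\begin{equation}\label{ball}
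\PP\Big(\sum_{\alpha\le\ell}(v_\alpha\cdot\mathbf x)^2\le a^2\Big)\lesssim a^\ell\qquad(a\ge N^{-1/4}).
\end{equation}
Let $d_n(z)=S_n(z)_{nn}=\det(H^{(n-1)}-z)/\det(H^{(n)}-z)$. If $z=E+ia/N$ and $\mathbf x$ is the $n$th column, then
\begin{equation}\label{imd}
|\im d_n(z)|\ge\frac aN+\frac1{4a}\sum_{\alpha:\,|\mu_\alpha-E|\le a/N}(v_\alpha\cdot\mathbf x)^2 .
\end{equation}
Fix $E\in\{E_1,E_2\}$ and an integer $\ell\ge(D+1)/\gamma$.

First, with probability $1-O(N^{-D})$, the minor $H^{(R)}$ has at most $\ell$ eigenvalues within $a/N$ of $E$, where $a=N^{-10\gamma}$. Otherwise some diagonal entry of its resolvent at $E+ia/N$ has modulus at least $1/(2a)$. Delete the corresponding column. By interlacing, $\ell$ eigenvalues remain in the interval, and the analogue of \eqref{imd} forces $\sum_{\alpha\le\ell}(v_\alpha\cdot\mathbf x)^2\lesssim a^2$. By \eqref{ball} and a union bound over columns, this has probability $O(Na^\ell)$.

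Now let $z=E+i\theta/N$, and compare $S_R(z)$ with $S_R(z_i')$ using \eqref{S}. The poles farther than $a/N$ from $E$ contribute $O(N^{11\gamma})$ in norm. The others contribute a matrix of rank at most $\ell$ and norm $O(N^{101\gamma})$. Hence
\begin{equation}\label{upper}
\prod_{n=1}^R|d_n(z)|=|\det S_R(z)|\lesssim N^{11\gamma R+\ell}.
\end{equation}

Call $n$ \emph{bad for $E$} if $H^{(n)}$ has an eigenvalue within $\theta/N$ of $E$. Say that $n$ \emph{fails} if $|d_n(z)|<\theta^{1/10}$, or if $n$ is bad for $E$ and $|d_n(z)|<\theta^{-1/2}$. Given $\mathfrak F_n$, with $H^{(n)}$ regular, failure has probability $O(N^{-5\gamma})$. For the first alternative this follows from \eqref{char} and Esseen's inequality. For the second it follows from \eqref{imd} and \eqref{ball}. Failure of $n$ is $\mathfrak F_{n-1}$-measurable, so at most $\ell$ indices fail, with probability $1-O(N^{-D})$. We always have $|d_n(z)|\ge N^{-2}$. So if at least $R/2$ indices are bad for $E$, then
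\[
\prod_{n=1}^R|d_n(z)|\ge N^{-2\ell}\,\theta^{-(R/2-\ell)/2}\,\theta^{R/20}\ge N^{20\gamma R-3\ell}.
\]
This contradicts \eqref{upper} once $R\ge\ell/\gamma$. Hence fewer than $R/2$ indices are bad for each of $E_1,E_2$, and the claim follows.

\emph{Step 3: counting with the Schur complement.} Let $\Omega_n$ be the event that $n$ is the largest good index in $[1,R]$ and that $H^{(n)}$ is regular. This event belongs to $\mathfrak F_n$. By Step 2 it suffices to work on each $\Omega_n$. Write $\E_n=\E[\mathbf 1_{\Omega_n}\,\cdot\,]$ and $S=S_n$. By \eqref{S}, w.o.p.\ on $\Omega_n$, for $E\in\supp\psi_i$,
\begin{equation}\label{Sder}
\|S(E)\|\lesssim N^{101\gamma},\qquad \|S^{(p)}(E)\|\lesssim N^{p(1+201\gamma)}\quad(p\ge1).
\end{equation}

Put $\tau_0=N^{6\gamma}$ and $\tau_1=N^{1-211\gamma}$. Let $E\in\supp\psi_1$, $E'\in\supp\psi_2$ and $\rho\ge N^{-1+\ep}$. We claim that
\begin{equation}\label{trace}
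\E_n\Tr e^{i\tau S(E)}\Tr e^{i\tau'S(E')}\ \text{ is negligible if }\ \tau_0\le\max(|\tau|,|\tau'|)\le\tau_1 .
\end{equation}
If $\tau'=0$, no condition on $\rho$ is needed.

To see this, regard $\Tr e^{i\tau S}$ as a function of a symmetric $n\times n$ matrix $S$. Its Fourier transform is supported in $\{B:\|B\|_{\HS}\le|\tau|\}$, by the Paley--Wiener theorem. It is also supported in $\{\Tr B=\tau\}$, because $S\mapsto S+aI$ multiplies the function by $e^{i\tau a}$. Multiply the function by $\vartheta(S/N)$, where $\vartheta$ is a Schwartz function with compactly supported Fourier transform and $\vartheta-1$ vanishes to high order at $0$. By \eqref{Sder} the resulting error is negligible. The product is a superposition of functions $e^{i\Tr BS}$, with total weight polynomial in $N$ and with $|\tau|/n-1\le\|B\|\le|\tau|+1$. So \eqref{trace} follows from \eqref{char}.

Let $g_\omega(u)=(1+|u|/\omega)^{-2}$. For $\omega\ge1/\tau_1$ this function has a majorant of integral $O(\omega)$ whose Fourier transform is supported in $[-\tau_1,\tau_1]$: take a multiple of its convolution with a Fej\'er kernel. Fourier inversion and \eqref{trace} give, for $\omega,\omega'\ge1/\tau_1$,
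\begin{equation}\label{dens}
\E_n\Tr g_\omega(S(E))\lesssim\tau_0\omega,\qquad \E_n\Tr g_\omega(S(E))\Tr g_{\omega'}(S(E'))\lesssim\tau_0^2\omega\omega' .
\end{equation}

Let $\mathsf n_i$ be the number of eigenvalues of $H$ in $\supp\psi_i$. On $\Omega_n$ we have $\mathsf n_i\le n$, by interlacing. If $\mathsf n_i>0$, then $S(E)$ is singular for some $E\in\supp\psi_i$. So by \eqref{Sder}, w.o.p.\ on $\Omega_n$,
\begin{equation}\label{count}
|\Tr\psi_i(H)|+\mathsf n_i^2\lesssim\Tr g_\omega(S(E_i)),\qquad \omega:=\eta N^{1+202\gamma}.
\end{equation}
Hence $\E\mathsf n_i^2\lesssim\tau_0\omega\le N^{1+\ep}\eta$. This argument applies to any interval in $J$ of length $O(\eta)$, so it proves the last assertion of the proposition. The term $N\int\psi_i\,d\mu_c$ is negligible, by the vanishing moments. So the same bound proves \eqref{cov} when $\rho\le N^{-1+\ep}$.

Now let $\rho\ge N^{-1+\ep}$ and $h=\mathbf 1_{(-\infty,0)}$. The number of eigenvalues of $H$ below $E$ equals the number for $H^{(n)}$ plus $\Tr h(S(E))$. The first summand is constant on $\supp\psi_i$. Therefore
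\[
\Tr\psi_i(H)=-\int\psi_i'(E)\Tr h(S(E))\,dE .
\]
Use smooth Fourier cutoffs to write $h=h_0+h_1+h_2$, where $h_0$ has frequencies $|\tau|\le2\tau_0$, $h_1$ has frequencies $\tau_0\le|\tau|\le\tau_1$, and $h_2\lesssim g_{1/\tau_1}$. Let $T_{i0},T_{i1},T_{i2}$ be the corresponding parts of $\Tr\psi_i(H)$.

By \eqref{Sder}, the $q$th derivative of $\Tr h_0(S(E))$ is $O(N^{q(1+207\gamma)})$. The vanishing moments give $T_{i0}\lesssim(\eta N^{1+207\gamma})^q$, which is negligible. Up to negligible terms, then,
\[
\Tr\psi_1(H)\Tr\psi_2(H)=T_{11}T_{21}+T_{12}\Tr\psi_2(H)+\Tr\psi_1(H)\,T_{22}-T_{12}T_{22}.
\]
The expectation of the first term is negligible by \eqref{trace}. Since $\int|\psi_i'|\lesssim1$, the bounds \eqref{dens} and \eqref{count} show that the other three have expectation $O(\tau_0^2\omega/\tau_1)=O(\eta N^{425\gamma})$. This proves \eqref{cov} and completes the proof of Proposition \ref{p:cov}. \qed

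\section{CLT for linear eigenvalue statistics}

\begin{lem}\label{l:L2}
Let $Y$ be admissible, $s>1/2$, and $J_0\subset(-2,2)$ compact. If $\supp\varphi_1\subset J_0$, then
\[
\|\cN[\varphi_1+\varphi_2]\|_{L^2}\lesssim\|\varphi_1\|_s+\|\varphi_2\|_{s+1/2}.
\]
\end{lem}

\begin{proof}
Take $\ep$ small compared with $s-1/2$, and $q$ as in Proposition \ref{p:cov}. We use a sufficiently smooth orthonormal basis of compactly supported wavelets \cite{Me}. A compactly supported $\varphi\in H^{s'}$, where $s'=s$ or $s+1/2$, has a uniformly convergent expansion
\[
\varphi=\varphi_*+\sum_K\varphi_K,\qquad \varphi_K=\sum_ia_{K,i}\,\psi(Kx-i),\qquad |a_K|:=\Big(\sum_ia_{K,i}^2\Big)^{1/2}\lesssim K^{1/2-s'}\|\varphi\|_{s'} .
\]
Here $K\ge K_0$ is dyadic, $\psi(Kx-i)$ is a $1/K$-wavelet, and $\varphi_*$ is a combination of a bounded number of $1/K_0$-bumps with coefficients $O(\|\varphi\|_{s'})$. Corollary \ref{c:bump} bounds $\cN[\varphi_*]$.

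For $\varphi=\varphi_1$, choose $K_0$ so that all the supports lie in a compact interval $J\subset(-2,2)$. If $K\le N^{2-\ep}$, then \eqref{cov} gives
\[
\E\cN[\varphi_K]^2\lesssim K^{C\ep}\sum_{i,i'}\frac{|a_{K,i}a_{K,i'}|}{1+|i-i'|}\lesssim K^{C\ep}(\log K)|a_K|^2 .
\]
If $K>N^{2-\ep}$, the last assertion of Proposition \ref{p:cov} gives
\[
\E(\Tr\varphi_K(H))^2\le N\,\E\sum_\alpha\varphi_K(\lambda_\alpha)^2\lesssim N^{2\ep}|a_K|^2 ,
\]
and also $N\int|\varphi_K|\,d\mu_c\lesssim NK^{-1/2}|a_K|\le N^\ep|a_K|$. These bounds are summable in $K$.

For $\varphi=\chi_0\varphi_2$, each level has $O(K)$ terms. Corollary \ref{c:bump} gives $\|\cN[\varphi_K]\|_{L^2}\lesssim K^{1/2+\ep}|a_K|\lesssim K^{1/2+\ep-s}\|\varphi_2\|_{s+1/2}$, which is summable. Finally,
\begin{equation}\label{out}
|\cN[(1-\chi_0)\varphi_2]|\le\|\varphi_2\|_\infty\,|\cN[\chi_0]|,
\end{equation}
and $\cN[\chi_0]$ is bounded in $L^2$.
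\end{proof}

\begin{proof}[Proof of Theorem \ref{t:clt}]
We use Theorem 1.1 of Chen and Pan \cite{CP}. It states that if $\E X_{11}^4<\infty$, $N/M\to0$ and $\varphi$ is analytic near $[-2,2]$, then
\[
\cL_N[\varphi]+\frac N{2\pi i}\oint\varphi(z)\big(f(z)+\mathcal X(z)\big)\,dz
\]
converges to the centered Gaussian law with variance $V[\varphi]$. The contour encircles $[-2,2]$ counterclockwise. In our notation, $\mathcal X$ is the small root of
\[
P(z,f+\mathcal X)+\frac{f^2}N\Big(\frac1{1-f^2}+\kappa_4\Big)=0 .
\]
Since $\partial_mP=-(1-f^2)/f+o(1)$ near $m=f$, we have uniformly on the contour
\[
f+\mathcal X=f_c+\frac1N\Big(\frac{f^3}{(1-f^2)^2}+\kappa_4\frac{f^3}{1-f^2}\Big)+o\Big(\frac1N\Big).
\]
For the function $(x-z)^{-1}$ one has $\Psi_k=f(-f)^k/(1-f^2)$, so the bracket equals $\mathfrak m[(\cdot-z)^{-1}]$. Thus the theorem holds for real linear combinations of $\re(x-z)^{-1}$ and $\im(x-z)^{-1}$ with $\im z>0$.

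The matrix of Lemma \ref{l:trunc} equals $\sigma^{1/2}X$ with probability $1-o(1)$, so we may work with it. We finish by density, as in \cite{Sh}. The combinations above are dense in $H^{s+1/2}$, because a tempered distribution with vanishing Cauchy transform is zero. The function $\varphi_1$ is a limit in $H^s$ of smooth functions supported in a fixed compact subset of $(-2,2)$. The functionals $\mathfrak m$ and $V$ are continuous under these approximations, since they are controlled by the supremum and the $H^{1/2}$ norm of $\varphi(2\cos\theta)$. By Lemma \ref{l:L2} the approximation error in $\cN[\varphi]$ is small in $L^2$, uniformly in $N$. The theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:mean}]
For the matrix of Lemma \ref{l:trunc}, Theorem \ref{t:clt} and Lemma \ref{l:L2} give $\E\cN[\chi_0\varphi]\to\mathfrak m[\varphi]$ and $\E|\cN[\chi_0]|\to0$. Changing $n$ entries changes the eigenvalue counting function by at most $n$. So it changes the linear statistic of a function of bounded variation by $O(n)$. Since $\E n=o(1)$, both limits hold for the original matrix. The remaining part $(1-\chi_0)\varphi$ is handled as in \eqref{out}. For the second assertion, take the real and imaginary parts of $(x-z)^{-1}$.
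\end{proof}

\begin{proof}[Proof of Proposition \ref{p:sharp}]
(i) If $\cN[\chi_0]\to0$, then with probability $1-o(1)$ the spectrum lies in $[-3,3]$ and $\cN[x\chi_0]=\Tr H+o(1)$. So $\Tr H=(MN)^{-1/2}\sum_{j,k}(X_{jk}^2-1)$ is tight. A normalized sum of i.i.d.\ variables with this scaling is tight only if they have finite variance.

(ii) For each $N$ the set of possible eigenvalues is finite, and finite sets have zero $H^{1/2}$ capacity. So, given $N_n$, there is a smooth $g_n$ supported in $[-3/2,3/2]$ with
\[
0\le g_n\le1,\qquad \|g_n\|_{1/2}\le1,\qquad \int g_n\le1/N_n,
\]
that equals $1$ at all possible eigenvalues in $[-1,1]$ for $N=N_n$. Choose increasing $N_n\ge8^n$ inductively, so large that the following holds for $N=N_n$ with probability at least $1/2$: at least half of the eigenvalues lie in $[-1,1]$, and $|\cN[\sum_{l<n}2^{-l}g_l]|\le\sqrt{N_n}$. This is possible by the semicircle law and Theorem \ref{t:clt}. On this event, $\varphi=\sum_n2^{-n}g_n$ satisfies $\cN[\varphi]\ge2^{-n-1}N_n-\sqrt{N_n}-O(1)$, which tends to infinity.
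\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{l:weak}]
We start with a concentration bound. Let $\Lambda$ be large, and let $y_i$ be independent and centered, with variance $\sigma$, $|y_i|\le\delta$ and $\sum_i\E y_i^4\lesssim1/\Lambda$. Let the vector $b$ and the symmetric matrix $A$ have bounded entries, and assume
\[
\sigma|b|^2+\sigma\max_i\sum_l|A_{il}|^2+\sigma^2\|A\|_{\HS}^2\lesssim\Lambda^{-\gamma}.
\]
Then, for each $D$, with probability $1-O(\Lambda^{-D})$,
\begin{equation}\label{conc}
b\cdot y=o(1),\qquad y^TAy=\sigma\Tr A+o(1).
\end{equation}

Call $i$ heavy if $|y_i|>\Lambda^{-1/8}$, and let $y'$ be $y$ with its heavy coordinates set to zero. The expected number of heavy indices is $O(\Lambda^{-1/2})$, so with the required probability there are at most $2D$ of them. We have
\[
\sum_i\big(|\E y_i'|+|\E y_i'^2-\sigma|\big)\lesssim\Lambda^{-5/8},\qquad \sum_i\E|y_i'|^p\lesssim\Lambda^{-p/8}\quad(p\ge4).
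\]
Rosenthal's inequality shows that $b\cdot y'$, $L_i=\sum_{l\ne i}A_{il}y_l'$ and $\sum_iA_{ii}(y_i'^2-\sigma)$ are $O(\Lambda^{-\gamma/2}+\Lambda^{-1/8})$ in every $L^p$. The same holds for $\sum_iy_i'L_i$, by decoupling and two applications of Rosenthal's inequality. Since $L_i$ is independent of $y_i$, the probability that $|L_i|>1$ for some heavy $i$ is at most $\sum_i\PP(i\text{ heavy})\PP(|L_i|>1)\lesssim\Lambda^{-D}$. So the heavy coordinates contribute $O(\delta)$, and \eqref{conc} follows.

Let $\cG^{(a)}$ be the matrix $\cG$ with index $a$ removed before inversion. Schur's formulas read
\begin{align*}
\frac1{\cG_{kk}}&=-w-\sum_{j,j'}Y_{jk}\cG^{(k)}_{jj'}Y_{j'k},& \cG_{kk'}&=-\cG_{kk}\sum_jY_{jk}\cG^{(k)}_{jk'}\quad(k'\neq k),\\
\frac1{\cG_{jj}}&=-1-\sum_{k,k'}Y_{jk}\cG^{(j)}_{kk'}Y_{jk'},& \cG_{jb}&=-\cG_{jj}\sum_kY_{jk}\cG^{(j)}_{kb}\quad(b\neq j).
\end{align*}
Suppose that $\eta\ge N^{\gamma-1}$ and that $\cG^{(a)}(z)$ has bounded entries. By \eqref{ward}, we may apply \eqref{conc} to column $a$ with $\Lambda=N$, or to row $a$ with $\Lambda=M$. In the second case we use $\sigma/\eta\le M^{-\gamma}$. These probabilities allow a union bound over all indices and over a grid of $z$ with mesh $N^{-2}$. Also
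\[
\sigma\sum_j\cG_{jj}^{(k)}=-1/c+c+(1+cz)m_N+O(1/(N\eta)).
\]
So w.o.p., at every grid point where $\cG$ and all the $\cG^{(a)}$ are bounded by a fixed constant,
\[
\cG_{jj}=-1+o(1),\qquad \frac1{\cG_{kk}}=-\big(z+c+(1+cz)m_N\big)+o(1),\qquad \cG_{ab}=o(1)\quad(a\ne b).
\]
Multiply the second relation by $\cG_{kk}$ and average over $k$. This gives $P(z,m_N)=o(1)$. Hence $|m_N|$ and all $|\cG_{aa}|$ lie between two absolute positive constants.

At $\eta=8$ the hypothesis holds because $\|G\|\le1/8$, also for the minors, and all rows of $Y$ have norm $o(1)$ by \eqref{conc}. The conclusion at one grid point implies the hypothesis at the next one below it, by $|\partial_z\cG_{ab}|\le\Gamma/\eta$ and the identity
\[
\cG^{(a)}_{bb'}=\cG_{bb'}-\cG_{ba}\cG_{ab'}/\cG_{aa}.
\]
This proves the claims for $\eta\ge N^{\gamma-1}$. The same identity handles deleted columns, and a Neumann series handles the change of one entry by at most $2\delta$. The monotonicity of $\eta\Gamma$ extends \eqref{weak} to smaller $\eta$.
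\end{proof}

\begin{proof}[Proof of Lemma \ref{l:quad}]
Let $V=(v_1,\dots,v_\ell)$. Let $\varepsilon$ be a diagonal matrix of independent signs, and put $B=\frac14(1+\varepsilon)A(1-\varepsilon)$. Since the $v_\alpha$ are eigenvectors, the entries of $V^T\varepsilon AV$ and $V^T\varepsilon A\varepsilon V$ are $O(1+\max_\alpha\|v_\alpha\|_\infty\|A\|_{\HS})=o(\Lambda)$ in $L^2$. So for some choice of signs, $B$ has $\ell$ singular values of size at least $\Lambda/8$. Fix this choice, and split $\mathbf x=(\mathbf x_+,\mathbf x_-)$ accordingly.

Put $p=N^\gamma/\Lambda$, and fix a large constant $b$. Select each coordinate $x_l$ of $\mathbf x_-$ independently with probability $p$. If it is selected and $|x_l|\le b$, resample it from its conditional law on $[-b,b]$. Call the result $\mathbf x_-^*$, and let $u=\mathbf x_--\mathbf x_-^*$. The $u_l$ are independent, symmetric and bounded, with $\E u_l^2$ of order $p$. Given the resampled set and the other coordinates, $\mathbf x_-$ and $\mathbf x_-^*$ are i.i.d. The Cauchy--Schwarz inequality therefore gives
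\[
|\E e^{i\mathbf x^TA\mathbf x}|^2\le\E_u\big|\E_{\mathbf x_+}e^{2i\mathbf x_+^TBu}\big| .
\]
By Rosenthal's inequality and $p\sum_lA_{jl}^2\le N^{-\gamma}$,
\[
\sum_j\E(Bu)_j^{2n}\lesssim\|A\|_{\HS}^2N^{-\gamma(n-1)}\qquad\text{for every }n .
\]
So w.o.p.\ every $(Bu)_j$ is smaller than any fixed constant. Up to a negligible error, the right side is then at most
\[
\E_ue^{-c_1|Bu|^2}\le\E_ue^{-c_1p|Bu|^2}=\E_g\prod_l\E\cos\big(\sqrt{2c_1p}\,(B^Tg)_lu_l\big),
\]
where $g$ is a standard Gaussian vector and $c_1>0$. The same moment bound shows that w.o.p.\ every $\sqrt p\,(B^Tg)_l$ is small. Up to a negligible error, the last expression is therefore at most
\[
\E_ge^{-c_2p^2|B^Tg|^2}=\det(1+2c_2p^2BB^T)^{-1/2}\lesssim(p\Lambda)^{-\ell}=N^{-\gamma\ell}.
\]
It remains to take $\ell\ge2D/\gamma$.
\end{proof}

\end{document}
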